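\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{Matrix models for the algebras generated by twisted gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the gaussian algebras of Bo\.zejko and Speicher in which two free
families cross according to an arbitrary tensor with nonnegative entries.
We show that they embed in an ultrapower of the hyperfinite factor and that,
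with finitely many generators, they have strongly convergent matrix models.
The models come from hyperbolic square complexes.
\end{abstract}

\section{Introduction}

Many deformations of Voiculescu's gaussian functor are known, and one would like
to understand how far the resulting von Neumann algebras can be from the free
group factors. For $n\ge2$ $t$-gaussians, Ricard \cite{R} showed that one gets
$L(\mathbb F_n)$, up to a type I summand. The $q$-gaussian algebras are free
group factors when $q$ is small in terms of the number of generators \cite{GS}.
With infinitely many generators and $q\ne 0$ they are not \cite{C}, and they even
remember $q$ \cite{DY}. A much larger family was defined by Bo\.zejko and Speicher
\cite{BS}, who replaced the number $q$ by a self-adjoint contraction $T$ on
$\mathcal H\tens\mathcal H$ solving the Yang--Baxter equation. As Connes'
embedding problem has a negative answer \cite{MIP}, a basic question about these
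algebras $\Gamma_T$ is whether they can still be approximated by matrices.

This is well understood when $T$ is the flip multiplied by scalars $q_{ij}$.
Speicher's central limit theorem \cite{Sp} and \'Sniady's random matrices
\cite{Sn} give approximations in moments, see also \cite{N,JZ}. Strongly
convergent models, for which norms converge too, were obtained by Caspers and
Chen \cite{CC} for $|q|<\sqrt2-1$, and by Davis \cite{D} for all $|q|<1$ and for
mixed families. In these examples a crossing does not change the labels of the
two strands, so it can be simulated by variables which commute, anticommute or
are free. We deal here with crossings which do change the labels.

Let $I=A\sqcup B$ be a countable set of letters of two colours, with an
involution $a\mapsto\bar a$ preserving the colours (it may be the identity). Let
$t:I^4\to\C$ vanish unless the colours alternate, and satisfy
\begin{equation}\label{sym}
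t(a,b,c,d)=t(b,c,d,a)=\overline{t(\bar d,\bar c,\bar b,\bar a)}.
\end{equation}
On $\mathcal H\tens \mathcal H$, where $\mathcal H=\ell_2(I)$, put
$$T(e_a\tens e_b)=\sum_{c,d}t(a,b,c,d)\,e_{\bar d}\tens e_{\bar c}.$$
We call $T$ a \emph{bipartite twist}, and write $T^+$ for the one given by $|t|$.
The Yang--Baxter equation holds automatically, so $t$ is subject to no other
equation than \eqref{sym}. When $\|T\|\le1$, we get gaussians
$s_a=s_{\bar a}^*$, a von Neumann algebra $\Gamma_T$ and a vacuum state $\tau$, with
$$\tau(s_as_bs_cs_d)=\delta_{\bar ab}\delta_{\bar cd}+
\delta_{\bar ad}\delta_{\bar bc}+t(a,b,c,d).$$

\begin{main}
Let $T$ be a bipartite twist with $\|T^+\|\le1$. Then $(\Gamma_T,\tau)$ embeds in
an ultrapower of the hyperfinite $II_1$ factor. If $I$ is finite, there are
matrices $X_a^{(N)}=(X_{\bar a}^{(N)})^*$ such that, for every noncommutative
polynomial $P$,
$$\lim_N\tr P(X^{(N)})=\tau(P(s)),\qquad \lim_N\|P(X^{(N)})\|=\|P(s)\|.$$
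In particular the $C^*$-algebra generated by the $s_a$ is then MF.
\end{main}

Here $\tr$ is the normalized trace. For $t\ge0$ the hypothesis is just the
condition $\|T\|\le1$ of \cite{BS}, boundary included. The theorem does not
settle the question for all solutions of the Yang--Baxter equation, see Remark
\ref{open}.

The idea is to approximate $s_a$ by a weighted adjacency operator on a CAT(0)
square complex, whose squares play the role of the crossings. The complex that one
first builds from $T$ is covered by a product of two trees, and its fundamental
group has no reason to be residually finite. We replace it by a complex with a
hyperbolic group, at the cost of a few missing squares. They are negligible in
operator norm, because the weights are spread over many edges. Then a theorem of
Magee and Thomas \cite{MT} provides the matrices.

Three ideas are borrowed. Approximate Wick relations and ultraproducts are used
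for strong convergence in \cite{MT,CC}. Gluing complexes after passing to finite
covers is the method of Wise \cite{W} and Agol \cite{A}. Lemma \ref{loc} adapts
the argument by which property A localizes operator norms, see \cite{Sa}.

Section 2 collects the notation and the results that we quote. Section 3 proves
the theorem for finite $I$. Section 4 deals with infinite $I$ and gives examples.

\section{Basics}

Let $T$ be a bipartite twist with $\|T\|\le1$. It is self-adjoint by \eqref{sym}.
Denote by $T_i$ its action on the factors $i,i+1$ of $\mathcal H^{\tens n}$. Among
three letters, two have the same colour, hence $T_1T_2T_1=0=T_2T_1T_2$. So
$T_\sigma$ is well defined from a reduced word for a permutation $\sigma$, and
$\sum_\sigma T_\sigma\ge0$ by \cite{BS}. The Fock space $\mathcal F_T$ is obtained
from $\C\Omega\oplus\bigoplus_{n\ge1}\mathcal H^{\tens n}$ with these scalar
products, by separation and completion. The creation operator
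$l_a\eta=e_a\tens\eta$ has the adjoint
\begin{equation}\label{ann}
l_a^*=(e_a^*\tens 1)(1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1})\quad\text{on }
\mathcal H^{\tens n}.
\end{equation}
For finite $I$ this gives the Wick relations
\begin{equation}\label{wick}
l_{\bar a}^*\,l_b=\delta_{\bar ab}+\sum_{c,d}t(a,b,c,d)\,l_{\bar d}\,l_c^*.
\end{equation}
For any $I$, the $l_a$ of a given colour are isometries with orthogonal ranges. We
put $s_a=l_a+l_{\bar a}^*$, $\Gamma_T=\{s_a\}''$ and
$\tau=\langle\,\cdot\,\Omega,\Omega\rangle$. The vector $\Omega$ is cyclic, by
induction on the degree. The state $\tau$ is a trace (this also follows from our
approximations), hence it is faithful.

\begin{rk}
Any array $u(a,b,c,d)$, with $a,c\in A_0$ and $b,d\in B_0$, gives a bipartite
twist. Take $A=A_0\sqcup\bar A_0$ and $B=B_0\sqcup\bar B_0$, put
$t(a,b,\bar c,\bar d)=u(a,b,c,d)$ and extend by \eqref{sym} and by zero. Then
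$\|T\|$ is the larger of the norms of the matrices $[u]_{ab,cd}$ and
$[u]_{bc,da}$.
\end{rk}

\begin{lemma}\label{wold}
Let $I$ be finite and let $L_a$ be bounded operators satisfying \eqref{wick}. There
is a reducing subspace on which $(L_a)$ is a multiple of $(l_a)$, and which
contains every vector killed by all sufficiently long products of the $L_a^*$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\bigcap_a\ker L_a^*$, and let $\mathcal F$ be the closed span of
the spaces $L_{a_1}\cdots L_{a_n}\mathcal K$, $n\ge0$. By \eqref{wick}, any word can
be rewritten with the adjoints on the right. So $\mathcal F$ is reducing, and
$l_{a_1}\cdots l_{a_n}\Omega\tens\eta\mapsto L_{a_1}\cdots L_{a_n}\eta$ is a unitary from
$\mathcal F_T\tens\mathcal K$ onto $\mathcal F$. If a nonzero vector of
$\mathcal F^\perp$ were killed by all long products, a longest product not killing it
would give a nonzero vector of $\mathcal K\cap\mathcal F^\perp$, which is absurd.
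\end{proof}

In our square complexes, the edges are \emph{horizontal} (colour $A$) or
\emph{vertical} (colour $B$), and the colours alternate around each square. We
always assume that two edges with a common origin form a corner of at most one
square. The links are then simple bipartite graphs, so the universal cover
$\tilde Y$ of a connected complex $Y$ is CAT(0). We use the following standard
facts \cite{BH,Ch}, where $d$ is the graph distance.
\begin{itemize}
\item[(F1)] Fix a vertex $o$ of $\tilde Y$, and call $|z|=d(o,z)$ the height of
$z$. The heights around a square are of the form $h,h+1,h+2,h+1$. Two distinct edges
descending from a vertex span a square. So a vertex has at most one lower
neighbour of each colour, called its \emph{parent} of that colour.
\item[(F2)] Collapsing the vertical, or the horizontal, direction of $\tilde Y$
gives a tree $\mathcal T_A$, or $\mathcal T_B$. The preimage of an open edge is the
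product of that edge with a tree. The distance $d$ is the sum of the distances in
$\mathcal T_A$ and $\mathcal T_B$.
\item[(F3)] If $Y$ is finite and $\pi_1Y$ is not hyperbolic, then $\tilde Y$
contains a flat plane tiled by squares.
\end{itemize}

We need two deep results. In both, $G$ is a hyperbolic group acting properly and
cocompactly on a CAT(0) cube complex. A family of subgroups $(H_i)$ is
\emph{malnormal} if $H_i\cap gH_jg^{-1}\neq1$ implies $i=j$ and $g\in H_i$.

\begin{thm}[Agol, Wise]\label{fill}
Let $H_1,\dots,H_r$ be a malnormal family of quasiconvex subgroups of $G$. There
are finite index subgroups $\dot H_i\subset H_i$ with the following property. For
any finite index normal subgroups $N_i\lhd H_i$ with $N_i\subset\dot H_i$, there is
a finite index normal subgroup $G_0\lhd G$ with $G_0\cap H_i=N_i$ for all $i$.
\end{thm}

Indeed $G$ is virtually special \cite{A}. For deep enough $\dot H_i$, the quotient
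of $G$ by the normal closure of the $N_i$ contains the finite groups $H_i/N_i$
\cite{O}. It is also virtually special, hence residually finite, by the malnormal
special quotient theorem \cite{W,AGM}.

\begin{thm}[Magee and Thomas {\cite[Corollary 1.2]{MT}}]\label{mt}
There are finite dimensional unitary representations $\sigma_N$ of $G$ such that
$\|\sigma_N(x)\|\to\|x\|_{C_r^*(G)}$ for all $x\in\C G$.
\end{thm}

The same convergence holds for matrices over $\C G$, since an injective
$*$-homomorphism of $C^*$-algebras is completely isometric. If $G$ is torsion free
and not cyclic, $C_r^*(G)$ has a unique trace \cite{H}, so $\tr\circ\,\sigma_N$ tends to
the canonical trace.

\section{Matrix models}

In this section $I$ is finite, $A$ and $B$ are not empty (one can always add a
letter that crosses nothing), and $\|T^+\|\le1$. The index $k$ runs over $\Z/4$,
and $I_1=I_3=A$, $I_2=I_4=B$.

\subsection{From the twist to a square complex}

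A \emph{table} consists of four sets $E_k$ of the same finite size $D\ge3$ and a set
$\Sigma\subset E_1\times E_2\times E_3\times E_4$, such that the four projections
$\Sigma\to E_k\times E_{k+1}$ are bijective. It defines a square complex $X$ with four
vertices $o_k$. The elements of $E_k$ are edges from $o_k$ to $o_{k+1}$, horizontal
for odd $k$, and those of $\Sigma$ are the squares.

\begin{prop}\label{table}
For every $\eps>0$ there are a table and functions $\xi_a:E_k\to\C$ $(a\in I_k)$
such that, for all $k$:
\begin{itemize}
\item[(a)] $\big|\sum_{e\in E_k}\xi_a(e)\overline{\xi_{a'}(e)}-\delta_{aa'}\big|\le\eps$
for $a,a'\in I_k$;
\item[(b)] $\sqrt D\,|\xi_a(e)|^2\le\eps$ for $a\in I_k$ and $e\in E_k$;
\item[(c)] for $a\in I_k$ and $b\in I_{k+1}$, the matrix
$$\Big[\xi_a(e_k)\xi_b(e_{k+1})-\sum_{c,d}t(a,b,c,d)\,
\overline{\xi_c(e_{k+2})\xi_d(e_{k+3})}\Big]_{e_{k+2},\,e_{k+3}}$$
has operator norm at most $\eps$. Here $e_k,e_{k+1}$ are the other two sides of the
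square determined by $e_{k+2},e_{k+3}$.
\end{itemize}
\end{prop}

We first prove a measured version. A \emph{coupling} consists of finite measure
spaces $(\Omega_k,\mu_k)$ and a measure $\nu$ on their product, whose marginal on
each $\Omega_k\times\Omega_{k+1}$ is at most $\mu_k\tens\mu_{k+1}$. It is
\emph{exact} if these four inequalities are equalities. By Cauchy--Schwarz, the formula
$$\int Q_k(F)\,F'\,d\mu_{k+2}\,d\mu_{k+3}=
\int F(\omega_k,\omega_{k+1})\,F'(\omega_{k+2},\omega_{k+3})\,d\nu$$
defines a contraction
$Q_k:L_2(\mu_k\tens\mu_{k+1})\to L_2(\mu_{k+2}\tens\mu_{k+3})$. The \emph{defect} of a
family of functions $f_a\in L_2(\mu_k)$, $a\in I_k$, is the largest of the numbers
$$|\langle f_a,f_{a'}\rangle-\delta_{aa'}|,\qquad
\Big\|Q_k(f_a\tens f_b)-\sum_{c,d}t(a,b,c,d)\,\overline{f_c}\tens\overline{f_d}\Big\|_2 .$$

\begin{lemma}\label{coupling}
There are exact couplings carrying families of arbitrarily small defect, for which
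the $\mu_k$ are uniform probabilities on finite sets of the same size and $\nu$
takes rational values.
\end{lemma}

\begin{proof}
Multiplying $t$ by a constant close to $1$, we may assume $\|T^+\|<1$. The matrix
$\Theta=[\,|t(a,b,c,d)|\,]_{ab,cd}$ has norm $\|T^+\|$. So
$\psi=\sum_{j\ge0}\Theta^j1$ is a strictly positive function on $I^2$ with
\begin{equation}\label{schur}
\sum_{c,d}|t(a,b,c,d)|\,\psi(c,d)\le\psi(a,b).
\end{equation}

\noindent{\it First step: a coupling.} We give each letter a phase, to absorb the
argument of $t$, and a real parameter, to absorb $\psi$. Let $R$ be large and
$\Omega_k=I_k\times\mathbb T\times[0,R]$. Let $\mu_k$ be the product of the counting
measure, the Haar probability and $e^hdh$. The functions
$$f_a(a',z,h)=\delta_{aa'}\,z\,e^{-h/2}R^{-1/2}$$
are orthonormal.

Let $\sigma=(a_k)\in\prod I_k$ with $t(\sigma)\ne0$, and put
$\psi_k=\psi(a_k,a_{k+1})$. The four equations
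$$h_{k+2}-h_k=\log\frac{\psi_{k+1}\psi_{k+2}}{\psi_{k-1}\psi_k}$$
reduce to two and define an affine plane. On this plane the measure
$dh=dh_k\,dh_{k+1}$ does not depend on $k$, and
\begin{equation}\label{heights}
e^{(h_{k+2}+h_{k+3}-h_k-h_{k+1})/2}=\psi_{k+2}/\psi_k .
\end{equation}
Above $\sigma$, let $\nu$ be the product of two measures. The first is the uniform
probability on $\{z_1z_2z_3z_4=t(\sigma)/|t(\sigma)|\}$. The second is
$|t(\sigma)|\,e^{(h_1+h_2+h_3+h_4)/2}dh$, on the part of the plane lying in $[0,R]^4$.

By \eqref{schur} and \eqref{heights}, the marginals of $\nu$ have density at most $1$
with respect to $\mu_k\tens\mu_{k+1}$. At a point with letters $c,d$, the function
$Q_k(f_a\tens f_b)$ is equal to
$$|t(a,b,c,d)|\,e^{(h_k+h_{k+1}-h_{k+2}-h_{k+3})/2}\;
\frac{z_kz_{k+1}e^{-(h_k+h_{k+1})/2}}{R}
=t(a,b,c,d)\,\overline{f_c}\tens\overline{f_d},$$
unless $h_k$ or $h_{k+1}$ falls outside $[0,R]$, in which case it is $0$. This
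happens only when $h_{k+2}$ or $h_{k+3}$ is within a bounded distance of $\{0,R\}$.
So the defect is $O(R^{-1/2})$.

\smallskip
\noindent{\it Second step: exactness.} Let $w_k$ be the mass of $\mu_k$, so that
$w_{k+2}=w_k$. Let $\lambda_k\ge0$ be $\mu_k\tens\mu_{k+1}$ minus the corresponding
marginal of $\nu$. The measures $\lambda_{k-1}$ and $\lambda_k$ have the same marginal
on $\Omega_k$, namely $\alpha_k=w_{k+1}\mu_k-\nu_k$, where $\nu_k$ is the marginal of
$\nu$.

Add to each $\Omega_k$ an atom $*$ of large mass $m$, with $f_a(*)=0$. For each $k$,
add to $\nu$ the measure $\lambda_k$, with $*$ in the other two coordinates, and the
measure $m\mu_k-\alpha_k$, with $*$ in the other three. The four marginals are now
correct except at $(*,*)$, where they have mass $O(m)$ instead of $m^2$. The missing
mass is $(w_1+m)(w_2+m)$ minus the total mass of $\nu$, so it is the same for all
$k$. We put it at $(*,*,*,*)$, and the coupling is exact. The function
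$Q_k(f_a\tens f_b)$ only gains a value $O(m^{-2})$ at $(*,*)$, whose contribution to
the $L_2$ norm is $O(m^{-1})$.

\smallskip
\noindent{\it Third step: discretization.} Normalize $\mu_k$ and $\nu$ to be
probabilities, and multiply $f_a$ by $(w_k+m)^{1/2}$. The defect is unchanged.
Approximate the $f_a$ by simple functions, and pass to the finite quotients of the
$\Omega_k$ that they define, discarding null points. This replaces $Q_k$ by a
compression, so the defect remains small. It is now a continuous function of the
measures.

Mixing $\nu$ with a little of $\bigotimes\mu_k$, we may assume that it has full
support. Write $\nu=\bigotimes\mu_k+\nu'$. Then $\nu'$ lies in the subspace of signed
measures whose four marginals vanish, which is defined over $\mathbb Q$. So we can
take the $\mu_k$ and $\nu'$ rational. Finally, let $n$ be a common denominator of the
$\mu_k$. Split each point $\omega$ into $n\mu_k(\omega)$ points and spread $\nu$ evenly.
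This does not change the defect.
\end{proof}

\begin{proof}[Proof of Proposition \ref{table}]
Take a coupling as in the lemma, with $|\Omega_k|=n$ and defect less than $\eps/2$.
Let $M$ be a large multiple of the denominators of $\nu$. Let $S$ be a set containing
$Mn^2\nu(\omega)$ copies of each $\omega\in\prod\Omega_k$. The fibres of
$S\to\Omega_k\times\Omega_{k+1}$ have $M$ elements. Choose maps $\kappa_k:S\to\Z/M$
that are bijective on each of these fibres.

We can require that, for each $\omega$ and $k$, the set $U\subset\Z/M$ of the values
of $\kappa_k$ on the copies of $\omega$ satisfies
\begin{equation}\label{fourier}
\max_{\chi\ne1}\Big|\sum_{x\in U}\chi(x)\Big|=o(M)\qquad(M\to\infty),
\end{equation}
where $\chi$ runs over the characters. Indeed, for each fibre, assign to the points
of $\Z/M$ independent random quadruples $\omega$ with the right frequencies. By
Hoeffding's inequality, with high probability these sums and the errors on the sizes
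of the sets are all $O(\sqrt{M\log M})$. Then correct the sizes by moving
$O(\sqrt{M\log M})$ points.

Let $E_k=\Omega_k\times(\Z/M)^2$, so $D=nM^2$. A quadruple of elements
$e_k=(\omega_k,i_k,j_k)$ belongs to $\Sigma$ if, for some copy $\sigma\in S$ of $(\omega_k)$,
$$j_k+i_{k+1}=\kappa_k(\sigma)\quad\text{for all }k,\qquad j_1+j_2+j_3+j_4=0.$$
Given $e_1$ and $e_2$, these five equations determine $\sigma$, then $i_3$ and $j_4$,
then $j_3$, then $i_4$. By cyclic symmetry we have a table. Put
$\xi_a(\omega,i,j)=D^{-1/2}f_a(\omega)$. Then (a) holds, and so does (b) for large $M$.

In (c), cut the matrix $[\xi_a(e_k)\xi_b(e_{k+1})]$ into $n^2$ blocks according to
$(\omega_{k+2},\omega_{k+3})$. A block has the form $D^{-1}g(j_{k+2}+i_{k+3})$, where
$g$ is a function on $\Z/M$ with mean $Q_k(f_a\tens f_b)(\omega_{k+2},\omega_{k+3})$.
Subtracting the mean from $g$ leaves a block of norm
$$D^{-1}M\max_{\chi\ne1}\Big|\sum_x g(x)\chi(x)\Big|,$$
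which tends to $0$ by \eqref{fourier}. If each $g$ is replaced by its mean, the
Hilbert--Schmidt norm of the matrix in (c) is at most the defect.
\end{proof}

\subsection{Hyperbolic approximation}

\begin{prop}\label{hyp}
Let $X$ be the complex of a table. There are a finite connected square complex $Y$
and a combinatorial map $Y\to X$ such that:
\begin{itemize}
\item[(i)] the map is a covering on the $1$-skeleta;
\item[(ii)] every vertical edge of $Y$ lies in at least $D-2$ squares;
\item[(iii)] $\pi_1Y$ is hyperbolic.
\end{itemize}
\end{prop}

In $X$, every edge lies in $D$ squares. For norm convergence, it matters that (ii)
holds at every edge and not just on average.

All paths below are without backtracking. The \emph{growth} $\rho(Z)$ of a finite
graph $Z$ is the limit of the $\ell$-th root of its number of paths of length $\ell$.
It is $0$ for a forest and at least $1$ otherwise. It is monotone under inclusion and
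invariant under finite coverings. Put
$$\beta=(1-D^{-2})^{1/(2D)}<1.$$

\begin{lemma}\label{cut}
Let $Z_1,\dots,Z_r$ be subgraphs of a finite $D$-regular graph $Z$. Let $\hat Z$ be a
finite covering of $Z$, and $\hat Z_i$ the preimage of $Z_i$. If the girth of $\hat Z$
is large enough, there is a union $C$ of two matchings of $\hat Z$ with
$$\rho(\hat Z_i\setminus C)\le\beta\rho(Z_i)\quad\text{for all }i.$$
\end{lemma}

\begin{proof}
Let each vertex of $\hat Z$ pick one of its edges, uniformly and independently. Cut
the edges picked by both endpoints. They form a matching. A subtree with $h$ edges
contains at least $h/D$ disjoint edges, so it is uncut with probability at most
$\beta^{2h}$. Note also that if $\rho'>\rho(Z_i)$, then at most $c\rho'^h$ paths of
length $h$ start at a given vertex of $\hat Z_i$, with $c$ independent of the covering.
We choose $\ell$ large and assume that the girth exceeds $2\ell+1$.

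Consider first the indices with $\lambda_i=\beta\rho(Z_i)>1$. Take $\rho_i>\rho(Z_i)$
such that $\lambda_i'=\max(1,\beta^2\rho_i)<\lambda_i$. Let $N_{y,i}$ be the number of
uncut paths of length $\ell$ starting at $y$ in $\hat Z_i$. To bound its $m$-th moment,
list $m$ paths one after the other. Each one leaves the union of the previous ones at
one of at most $m\ell+1$ vertices. This vertex determines the number $h\le\ell$ of new
edges, which can be chosen in at most $c\rho_i^h$ ways. Hence
$$\mathbb E N_{y,i}^m\le\big(c(m\ell+1)\lambda_i'^{\,\ell}\big)^m .$$
Fix $m$ with $(\lambda_i'/\lambda_i)^m\le D^{-4}$ for all these $i$. For large $\ell$,
the event $N_{y,i}>\lambda_i^\ell$ has probability at most $D^{-3\ell}$. It only depends
on the picks within distance $\ell$ of $y$, so it shares a variable with at most
$rD^{2\ell+1}$ such events. By the Lov\'asz local lemma \cite{AS}, some outcome avoids
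all of them. This first matching brings the growth of each such $\hat Z_i$ down to at
most $\lambda_i$.

For the other indices, $\rho(Z_i)\le\beta^{-1}$. Fix $\beta^{-1}<\rho'<\beta^{-2}$. A
path of length $\ell$ in one of these $\hat Z_i$ is uncut with probability at most
$\beta^{2\ell}$, and it meets at most $r(\ell+1)^2c^2\rho'^\ell$ such paths. For large
$\ell$, the local lemma gives a second matching that cuts all of them. What remains of
these $\hat Z_i$ has growth $0$.
\end{proof}

We now set up the construction of $Y$. Let $X_0$ and $X_1$ be the two horizontal graphs
of $X$, with edge sets $E_1$ and $E_3$. Let $W$ be the graph with vertices
$E_2\sqcup E_4$ and edges $\Sigma$, a square joining its two vertical sides. Sending a
square to its horizontal sides gives two coverings $\pi_j:W\to X_j$ of degree $D$.

Fix $J$ with $D\beta^J<1$ and put $K=2^J-1$. Fix a finite $D$-regular bipartite graph
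$\mathcal G$ of girth greater than $K+1$. For a vertex $u$ of $\mathcal G$ on the side
$j\in\{0,1\}$, let $F_u$ be the following covering of $X_j$. Its fibre over a vertex $o$
is the set of bijections from the edges of $\mathcal G$ at $u$ onto $\pi_j^{-1}(o)$, and
these bijections are transported along edges by $\pi_j$. For each edge $g$ at $u$,
evaluation at $g$ is a covering $\phi_{u,g}:F_u\to W$ of constant degree $(D-1)!$.

A \emph{stage} consists of the following data.
\begin{itemize}
\item Finite coverings $Y_u\to F_u$, all of the same constant degree. We still write
$\phi_{u,g}$ for the induced maps $Y_u\to W$.
\item A set of edges of $\mathcal G$, said to be \emph{glued}.
\item For each glued edge $g=uv$, an isomorphism $\theta_g$ from a subgraph of $Y_u$ onto
a subgraph of $Y_v$, with $\phi_{v,g}\theta_g=\phi_{u,g}$. These subgraphs contain all the
vertices and have degrees at least $D-2$.
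\end{itemize}
A stage gives a square complex $Y$ mapping to $X$. Start from the disjoint union of the
$Y_u$. For each glued $g$, add a vertical edge from each vertex $y$ to $\theta_g(y)$, and a
square between $e$ and $\theta_g(e)$ for each edge $e$ in the domain of $\theta_g$. At a
vertex of $Y_u$ there is exactly one vertical edge above each glued edge at $u$.

For a path $\gamma$ of glued edges starting at $u$, let $Y_\gamma\subset Y_u$ be the domain
of the composition of the maps $\theta_g^{\pm1}$ along $\gamma$. We call the stage
\emph{thin} if
\begin{equation}\label{thin}
\rho(Y_\gamma)\le D\beta^j\quad\text{whenever $\gamma$ has length $2^j-1$, with }0\le j\le J.
\end{equation}
Then $Y_\gamma$ is a forest as soon as $\gamma$ has length at least $K$. A finite covering of
$Y$ of constant degree is again the complex of a thin stage, with the same glued edges.

\begin{lemma}\label{mal}
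Let $Y$ be the complex of a thin stage, and $G$ the fundamental group of one of its
components. Then $G$ is hyperbolic. If $g=uv$ is not glued, the components of
$Y_u\sqcup Y_v$ lying in this component give a malnormal family of quasiconvex subgroups
of $G$.
\end{lemma}

\begin{proof}
Consider in the universal cover a strip made of $h$ consecutive bi-infinite horizontal rows
of squares. A vertical segment across it projects to a path $\gamma$ of glued edges, of
length $h$. This path does not backtrack, as distinct vertical edges at a vertex lie above
distinct edges of $\mathcal G$. The bottom line of the strip projects to an infinite path in
$Y_\gamma$. So $h<K$, and $G$ is hyperbolic by (F3).

Since the links are bipartite, the graphs $Y_u$ are locally convex. So their components lift
to convex trees and give quasiconvex subgroups. Suppose that $x\ne1$ stabilizes two distinct
trees above $Y_u\sqcup Y_v$. Then it fixes the segment joining them in $\mathcal T_B$. It acts
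freely on the tree lying over each point of this segment, so it has a unique axis in each of
them. By uniqueness these axes form a strip. The corresponding path $\gamma$ is not trivial,
avoids $g$, and has both ends in $\{u,v\}$. By the girth assumption its length exceeds $K$, a
contradiction.
\end{proof}

\begin{lemma}\label{common}
Let $Y$ be the complex of a thin stage in which $g=uv$ is not glued. Let $Y_u\to Z$ and
$Y_v\to Z$ be coverings of the same constant degree of a finite graph $Z$. There is a finite
covering $\hat Y$ of $Y$, of constant degree, in which $\hat Y_u$ and $\hat Y_v$ are
isomorphic over $Z$. Their girth can be taken arbitrarily large.
\end{lemma}

\begin{proof}
By Lemma \ref{mal}, Theorem \ref{fill} applies in each component of $Y$ to the groups $H_i$
of the components of $Y_u\sqcup Y_v$. Each $H_i$ has finite index in the group of some
component $Z'$ of $Z$. For each $Z'$, choose a finite index normal subgroup
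$N_{Z'}\lhd\pi_1Z'$ contained in all the relevant $\dot H_i$, and whose covering has large
girth. This is possible because free groups are residually finite.

Theorem \ref{fill} gives a regular finite covering of each component of $Y$, in which every
component of $\hat Y_u\sqcup\hat Y_v$ above $Z'$ is the covering associated with $N_{Z'}$. Take
several copies of these coverings to make the degree constant. Then $\hat Y_u$ and $\hat Y_v$
have the same degree over $Z'$, hence the same number of components above it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
The stage with $Y_u=F_u$ and no glued edge is thin. We show that one more edge $g=uv$ can
always be glued.

By Lemma \ref{common} with $Z=W$, we may assume that there is an isomorphism
$\theta:Y_u\to Y_v$ with $\phi_{v,g}\theta=\phi_{u,g}$. Consider the following subgraphs of
$Y_u$: the $Y_\gamma$ for $\gamma$ starting at $u$, and the $\theta^{-1}(Y_\gamma)$ for $\gamma$
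starting at $v$, with $\gamma$ of length at most $K$. Apply Lemma \ref{common} again, with
$Z=Y_u$ and the maps ${\rm id}$ and $\theta^{-1}$. We get a covering in which $\theta$ lifts to
an isomorphism $\hat\theta:\hat Y_u\to\hat Y_v$, and in which the girth is large enough for
Lemma \ref{cut}. Let $C$ be the set given by that lemma for the above subgraphs. Let
$\theta_g$ be the restriction of $\hat\theta$ to $\hat Y_u\setminus C$.

We check \eqref{thin} for a path $\gamma$ of length $2^j-1$ through $g$. By the girth assumption
it uses $g$ once. Up to reversal, $\gamma=\gamma_1^{-1}g\gamma_2$, with $\gamma_1$ starting at $u$
and $\gamma_2$ at $v$. Its graph is isomorphic to
$$\big(\hat Y_{\gamma_1}\cap\hat\theta^{-1}(\hat Y_{\gamma_2})\big)\setminus C.$$
One of $\gamma_1,\gamma_2$ has length at least $2^{j-1}-1$. So the growth is at most
$\beta\cdot D\beta^{j-1}$, and the new stage is thin.

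When all the edges of $\mathcal G$ are glued, (i) holds by the definition of $F_u$, and (ii) by
the definition of a stage. Any component satisfies (iii) by Lemma \ref{mal}.
\end{proof}

\subsection{Strong convergence}

Let $0<\eps\le1$. Take $X$ and $\xi$ from Proposition \ref{table}, and $Y$ from Proposition
\ref{hyp}. If $\bar e$ is the edge $e$ reversed, put
$\xi_a(\bar e)=\overline{\xi_{\bar a}(e)}$. Put $\xi_a=0$ on the edges of the other colour, and
lift these functions to $\tilde Y$. On the space $\ell_2(\tilde Y)$ of functions on the vertices,
let $x_a$ be the operator with matrix
$$x_a(z,z')=\xi_a(e)\quad\text{if $e$ is an edge from $z$ to $z'$},$$
and zero elsewhere. Then $x_a^*=x_{\bar a}$. Given a base point $o$, let $L_a$ be the part of this
matrix where $|z|>|z'|$. Thus
$$x_a=L_a+L_{\bar a}^*,$$
and $L_a^*$ lowers the height by one.

\begin{lemma}\label{approx}
For any base point, the $L_a$ satisfy \eqref{wick} up to an error of norm at most $3\eps$.
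\end{lemma}

\begin{proof}
We have
\begin{equation}\label{up}
(L_{\bar a}^*L_b)(z',z'')=\sum_zx_a(z',z)\,x_b(z,z''),
\end{equation}
where $z$ runs over the common upper neighbours of $z'$ and $z''$.

If $a$ and $b$ have the same colour, this matrix is diagonal, by uniqueness of parents. A diagonal
entry is one of the sums in (a), with at most one term omitted. So it is within $2\eps$ of
$\delta_{\bar ab}$.

Assume that the colours differ. By (F1), a nonzero term in \eqref{up} comes from a square with
boundary $z'\to z\to z''\to w\to z'$, where $w$ is a parent of both $z'$ and $z''$. Calling its
sides $e_1,\dots,e_4$ in this order, the term is $\xi_a(e_1)\xi_b(e_2)$. On the other hand, for
any path $z''\to w\to z'$ through a common parent, with edges $e_3,e_4$,
$$(L_{\bar d}L_c^*)(z',z'')=\overline{\xi_c(e_3)\xi_d(e_4)},$$
and the other entries of $L_{\bar d}L_c^*$ vanish. By uniqueness of parents, the error is a direct
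sum of blocks indexed by $w$.

If no square is missing at $w$, the block is, up to transposition, a submatrix of one of the matrices
in (c). When the squares are read against the orientation of $X$, we get the complex conjugate of
such a submatrix, by \eqref{sym}. By (ii), at most $2D$ squares are missing at $w$. By (b), each of
them changes one entry by at most $\eps/\sqrt D$. So the block has norm at most $\eps+\sqrt2\,\eps$.
\end{proof}

In particular $\|L_a\|\le2$. A representation of \eqref{wick} need not be a multiple of the Fock
representation. The next lemma lets us work at bounded height, where Lemma \ref{wold} applies.

\begin{lemma}\label{loc}
For every polynomial $P$ there is a constant $c_P$, independent of $\eps$ and $Y$, such that for all
$n\ge1$
$$\|P(x)\|\le\frac{c_P}{\sqrt n}+\sup_o\|P(x)1_{B(o,4n)}\|.$$
\end{lemma}

\begin{proof}
Attach an infinite ray to each of the trees $\mathcal T_A$ and $\mathcal T_B$. For a vertex $z$ of
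$\tilde Y$, take in each tree the first $n$ vertices of the geodesic going from the image of $z$ to the
end of this ray. Let $\zeta_z$ be the indicator function of the product of these two sets, divided by
$n$. It is a unit vector, and $\|\zeta_z-\zeta_{z'}\|^2=2/n$ when $z$ and $z'$ are adjacent. Define an
isometry by $V\delta_z=\delta_z\tens\zeta_z$.

Fix a base point and a letter $a$. Put $\Delta\delta_z=\delta_z\tens(\zeta_z-\zeta_{z'})$ if $z$ has a
parent $z'$ of the colour of $a$, and $\Delta\delta_z=0$ otherwise. Then $\|\Delta\|\le\sqrt{2/n}$, and
$$VL_a-(L_a\tens1)V=\Delta L_a,\qquad VL_a^*-(L_a^*\tens1)V=-(L_a^*\tens1)\Delta.$$
Hence $\|VP(x)-(P(x)\tens1)V\|\le c_P/\sqrt n$. Now $V\eta=\sum_y\eta_y\tens\delta_y$, where
$\eta_y(z)=\eta(z)\zeta_z(y)$. By (F2), the support of each $\eta_y$ has diameter at most $4n$. Since
$\sum_y\|\eta_y\|^2=\|\eta\|^2$, the result follows.
\end{proof}

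\begin{prop}\label{conv}
Let $x^{(i)}$ be the family obtained with $\eps=1/i$. For every polynomial $P$,
$$\|P(x^{(i)})\|\to\|P(s)\|,\qquad
\sup_o\big|\langle P(x^{(i)})\delta_o,\delta_o\rangle-\tau(P(s))\big|\to0.$$
\end{prop}

\begin{proof}
Choose any base points $o_i$ and any free ultrafilter $\mathcal U$. By Lemma \ref{approx}, the operators
$(L_a^{(i)})_{\mathcal U}$ satisfy \eqref{wick} exactly on the ultraproduct of the Hilbert spaces.

The vector $(\delta_{o_i})_{\mathcal U}$ is killed by all the adjoints, so it generates a copy of the Fock
representation. As the $o_i$ and $\mathcal U$ are arbitrary, this gives the second assertion and
$\liminf\|P(x^{(i)})\|\ge\|P(s)\|$.

A sequence of unit vectors supported in the balls $B(o_i,4n)$ gives a vector killed by all products of $4n+1$
adjoints. By Lemma \ref{wold},
$$\lim_{\mathcal U}\|P(x^{(i)})1_{B(o_i,4n)}\|\le\|P(s)\|.$$
Choosing the $o_i$ so that they nearly attain the supremum in Lemma \ref{loc}, we get
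$\limsup\|P(x^{(i)})\|\le\|P(s)\|+c_P/\sqrt n$ for every $n$.
\end{proof}

\begin{thm}\label{finite}
If $I$ is finite and $\|T^+\|\le1$, the family $(s_a)$ has strongly convergent matrix models.
\end{thm}

\begin{proof}
Fix $i$. The group $G=\pi_1Y$ is hyperbolic and acts freely and cocompactly on $\tilde Y$. It is torsion free,
and it is not cyclic because it contains the group of a $D$-regular graph. The operators $x_a^{(i)}$ commute with
$G$ and only connect adjacent vertices. So they are matrices over $\C G$, indexed by the vertices of $Y$, acting
in the regular representation. The canonical normalized trace is an average of states
$\langle\,\cdot\,\delta_o,\delta_o\rangle$.

By Theorem \ref{mt} and the comments after it, $x^{(i)}$ has strongly convergent matrix models. We conclude with
Proposition \ref{conv} and a diagonal argument over the polynomials with coefficients in $\mathbb Q+i\mathbb Q$.
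\end{proof}

\section{Generalizations}

We first complete the proof of the main theorem.

\begin{cor}\label{emb}
If $I$ is countable and $\|T^+\|\le1$, then $(\Gamma_T,\tau)$ embeds in an ultrapower of the hyperfinite $II_1$
factor.
\end{cor}

\begin{proof}
Exhaust $I$ by finite sets stable under the involution, and restrict $t$ to them. The resulting twists are
compressions of $T$. They satisfy the hypothesis of Theorem \ref{finite} and tend to $T$ in the strong operator
topology. By \eqref{ann}, their vacuum moments tend to those of $T$. All the gaussians have norm at most $2$. So
the moments of $(s_a)$ are limits of moments of uniformly bounded matrices. This gives a trace preserving embedding
of $\Gamma_T$ in a tracial ultraproduct of matrix algebras.
\end{proof}

The Brownian motion attached to $T$ is obtained by giving each letter infinite multiplicity. That is, $T$ is replaced
by $T\tens F$, where $F$ is the flip of $\ell_2\tens\ell_2$. For small twists no assumption on the signs is needed,
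and the bound does not depend on the multiplicity.

\begin{cor}
Let $T$ be a bipartite twist on a finite set $I$. Assume either that $t\ge0$ and $\|T\|\le1$, or that $t$ is complex
and $\|T\|\le(|A|\,|B|)^{-1/2}$. Then $\Gamma_{T\tens F}$ embeds in an ultrapower of the hyperfinite $II_1$ factor.
\end{cor}

\begin{proof}
We have $(T\tens F)^+=T^+\tens F$. A row of $T$ has at most $|A|\,|B|$ nonzero entries. So in the second case the
symmetric matrix $T^+$ has row sums at most $1$, and it is a contraction.
\end{proof}

The last example shows that exact finite covers cannot replace Proposition \ref{hyp}. Take a finite square complex
with one vertex, let $\Lambda$ be its fundamental group, and let $I$ be its set of oriented edges. Put
$t(a,b,c,d)=1$ if $abcd$ is the boundary of a square, and $0$ otherwise. Then $T$ is a partial permutation matrix, so
the theorem applies.

\begin{prop}
For this twist, $\Gamma_T$ contains $L(\Lambda)$.
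\end{prop}

\begin{proof}
Each $s_a$ is circular, so the polar decomposition $s_a=u_a|s_a|$ gives a unitary, with $u_{\bar a}=u_a^*$. Let $abcd$
be a square. The vector $e_a\tens e_b-e_{\bar d}\tens e_{\bar c}$ is killed by $1+T$. As $\Omega$ is separating,
$s_as_b=s_{\bar d}s_{\bar c}$. In the same way $s_{\bar a}s_{\bar d}=s_bs_c$. Therefore
$|s_a|^2s_b=s_b|s_{\bar c}|^2$, and then $|s_a|s_b=s_b|s_{\bar c}|$. It follows that
$u_as_b=s_{\bar d}u_{\bar c}$, and taking polar parts gives $u_au_bu_cu_d=1$.

So the $u_a$ define a representation of $\Lambda$. The Fock space has an orthogonal grading by $\Lambda$, in which
$e_{a_1}\tens\dots\tens e_{a_n}$ has degree $a_1\cdots a_n$. The operator $s_a$ multiplies the degree by $a$ on the
left, and so does $u_a$. Hence $\tau(u_g)=0$ for $g\ne1$.
\end{proof}

Among these groups are the lattices of Burger and Mozes \cite{BM}, which have infinite simple subgroups of finite
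index. Their complexes have only finitely many connected finite covers, although their von Neumann algebras are
approximable by Corollary \ref{emb}.

\begin{rk}\label{open}
Two cases remain open. The first is that of bipartite twists with $\|T\|\le1<\|T^+\|$, where \eqref{schur} is not
available. The second is that of general twists with $T_1T_2T_1\ne0$. There the squares would have to be replaced by
cubes, and we have no analogue of Proposition \ref{hyp}.
\end{rk}

\begin{thebibliography}{99}
\bibitem{A} I. Agol, The virtual Haken conjecture, with an appendix by I. Agol, D. Groves and J. Manning,
\emph{Doc. Math.} 18 (2013).
\bibitem{AGM} I. Agol, D. Groves and J. Manning, An alternate proof of Wise's malnormal special quotient theorem,
\emph{Forum Math. Pi} 4 (2016).
\bibitem{AS} N. Alon and J. Spencer, \emph{The probabilistic method}, Wiley.
\bibitem{BS} M. Bo\.zejko and R. Speicher, Completely positive maps on Coxeter groups, deformed commutation
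relations, and operator spaces, \emph{Math. Ann.} 300 (1994).
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{BM} M. Burger and S. Mozes, Lattices in product of trees, \emph{Publ. Math. IH\'ES} 92 (2000).
\bibitem{C} M. Caspers, On the isomorphism class of $q$-Gaussian $W^*$-algebras for infinite variables,
\emph{C. R. Math. Acad. Sci. Paris} 361 (2023).
\bibitem{CC} M. Caspers and E. Chen, Strongly convergent matrix models for $q$-Gaussian algebras, arXiv:2607.15100.
\bibitem{Ch} V. Chepoi, Graphs of some CAT(0) complexes, \emph{Adv. Appl. Math.} 24 (2000).
\bibitem{D} E. Davis, Finite-order independence: stability, lifting, and strong convergence, arXiv:2611.41877.
\bibitem{DY} C. Ding and Z. Yang, Non-isomorphism of $q$-Gaussian von Neumann algebras in infinite variables,
arXiv:2609.07052.
\bibitem{GS} A. Guionnet and D. Shlyakhtenko, Free monotone transport, \emph{Invent. Math.} 197 (2014).
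\bibitem{H} P. de la Harpe, Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint,
\emph{C. R. Acad. Sci. Paris} 307 (1988).
\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP$^*$=RE, arXiv:2001.04383.
\bibitem{JZ} M. Junge and Q. Zeng, Ultraproduct methods for mixed $q$-Gaussian algebras, arXiv:1505.07852.
\bibitem{MT} M. Magee and J. Thomas, Strongly convergent unitary representations of right-angled Artin groups,
arXiv:2308.00863.
\bibitem{N} A. Nou, Asymptotic matricial models and QWEP property for $q$-Araki--Woods algebras,
\emph{J. Funct. Anal.} 232 (2006).
\bibitem{O} D. Osin, Peripheral fillings of relatively hyperbolic groups, \emph{Invent. Math.} 167 (2007).
\bibitem{R} \'E. Ricard, The von Neumann algebra generated by $t$-gaussians, arXiv:math/0601557.
\bibitem{Sa} H. Sako, Property A and the operator norm localization property for discrete metric spaces,
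\emph{J. Reine Angew. Math.} 690 (2014).
\bibitem{Sn} P. \'Sniady, Gaussian random matrix models for $q$-deformed Gaussian variables,
\emph{Comm. Math. Phys.} 216 (2001).
\bibitem{Sp} R. Speicher, Generalized statistics of macroscopic fields, \emph{Lett. Math. Phys.} 27 (1993).
\bibitem{W} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209,
Princeton, 2021.
\end{thebibliography}

\end{document}
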